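# Hemisystems of the Hermitian surface invariant under a Singer type element

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be an odd prime power. We prove that $\mathsf H(3,q^2)$ has a hemisystem invariant under a cyclic group of order $q^2-q+1$ if and only if $q\not\equiv1\pmod{12}$. Existence was known for $q\equiv3\pmod4$ and a few small values of $q$. We give an explicit construction for all $q\not\equiv1\pmod 3$, and we classify the examples when $q\equiv1\pmod3$.

## 1. Introduction

A *hemisystem* of $\mathsf H(3,q^2)$, $q$ odd, is a set of lines containing exactly half of the lines on each point. Dually, it is a set of points of the elliptic quadric $\mathsf Q^-(5,q)$ containing half of the points of each line. Segre [Se] proved that a nonempty proper set of points of $\mathsf Q^-(5,q)$ meeting every line in the same number of points is a hemisystem.

Hemisystems exist for all odd $q$, by Cossidente and Penttila [CPe]. Further constructions, with other groups, appear in [BGR1, CPa, KNS, PS]. Call a hemisystem *of Singer type* if it is invariant under a cyclic subgroup of $\mathsf{P\Gamma U}(4,q)$ of order $q^2-q+1$. To our knowledge, the best previous results on these are the following.

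* Bamberg, Lee, Momihara and Xiang [BLMX] constructed one for every $q\equiv3\pmod4$. It admits $C_{(q^3+1)/4}:C_3$.
* For $q\equiv1\pmod4$ there were only small examples, such as $q=5,9,17$. Computer searches found none for $q=13,25$. See [CPe] and [BGR2, §4.1].

Bamberg, Giudici and Royle [BGR2, Problem 4.2] asked whether hemisystems of Singer type exist for all odd $q\not\equiv1\pmod{12}$. The cases $q\equiv5,9\pmod{12}$ are the open problem of [BLMX, §6]. We settle the existence question for every odd $q$.

**Theorem.** *Let $q$ be an odd prime power.*

(a) *If $q\not\equiv1\pmod3$, the set $\mathcal M$ defined in Section 3 is a hemisystem admitting $C_{q^2-q+1}:C_3$.*

(b) *If $q\equiv1\pmod{12}$, there is no hemisystem of Singer type.*

(c) *If $q\equiv7\pmod{12}$, every hemisystem of Singer type is equivalent to that of* [BLMX].

*Hence, together with* [BLMX], *a hemisystem of Singer type exists if and only if $q\not\equiv1\pmod{12}$.*

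The existence statement in (a) is new for $q\equiv5,9\pmod{12}$. For $q\equiv3,11\pmod{12}$ we do not decide whether $\mathcal M$ is equivalent to the hemisystem of [BLMX].

Like [BLMX], our construction uses a sign function on a conic, an idea from [FMX]. Here the conic is over $\mathbb F_{q^2}$. We verify the construction with the Radon transform of perverse sheaves (compare [Br]) and an explicit point on an elliptic curve. Parts (b) and (c) are proved in Section 6, which is independent of Sections 3–5.

## 2. The field model

We use the model of [BGR2, BLMX]. Put $q=p^e$ and
$$k=\mathbb F_q,\qquad L=\mathbb F_{q^2},\qquad F=\mathbb F_{q^3},\qquad E=\mathbb F_{q^6}.$$
For $x\in E$ write $\bar x=x^{q^3}$, $x^\tau=x^{q^2}$ and $N(x)=N_{E/L}(x)$. The form $Q(x)=\mathrm{Tr}_{F/k}(x\bar x)$ defines an elliptic quadric $\mathcal Q$ over $k$, with point set $\Omega=\mathcal Q(k)\subset E^*/k^*$. We identify a hemisystem with a function $f:\Omega\to\{\pm1\}$ whose sum on every line is zero.

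Let $K\le E^*$ be the subgroup of order $q^2-q+1$. It is the kernel of $x\mapsto(x\bar x,N(x))$, and it acts faithfully on $\Omega$. Comparing orders shows that the image of this map is
$$\{(a,X)\in F^*\times L^*: N(a)=X\bar X\}.\tag{2.1}$$

**Lemma 2.1.** *Every cyclic group of automorphisms of $\mathsf Q^-(5,q)$ of order $q^2-q+1$ is conjugate to $K$.*

*Proof.* The automorphism group is induced by semilinear maps of $E$ and has order $2e\,q^6(q^2-1)(q^3+1)(q^4-1)$. By Zsigmondy's theorem, $p^{6e}-1$ has a primitive prime divisor $l$. Then $l>6e$, and $K$ contains a Sylow $l$-subgroup. After conjugation, the given group therefore contains some $\kappa\in K$ of order $l$.

If a semilinear map $g$ satisfies $g\kappa g^{-1}=\mu\kappa$ with $\mu\in k^*$, then $\mu^l=1$, so $\mu=1$. Since $\mathbb F_p[\kappa]=E$, the map $g$ is $E$-linear. So the given group lies in the cyclic group $E^*/k^*$ and equals $K$. ∎

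## 3. The construction

In Sections 3 and 5 we assume $q\not\equiv1\pmod3$. Fix $\omega,c\in L$ with
$$\omega^2+\omega+1=0,\qquad c\bar c=-1,$$
and put $\lambda=\omega-\omega^2$. Then $\bar\omega=\omega^2$ and $\lambda^2=-3$. If $p=3$, then $\omega=1$ and $\lambda=0$. Let $L^-=\{d\in L:\bar d=-d\}$. Subscripts $i$ are read modulo $3$.

**A sign function.** Choose $\theta\in E^*$ with $\theta^\tau=\omega^2\theta$. Then
$$\mathrm{Tr}_{E/L}(\theta r^2)=\theta\sum_i\omega^{2i}\big(r^{\tau^i}\big)^2$$
is a nondegenerate ternary quadratic form over $L$. Its nonzero zeros are the vectors $\mu v(z)$ with $\mu\in L^*$ and $0\ne z\in L^2$, where $v(m,n)=m^2v_0+mnv_1+n^2v_2$ for a suitable $L$-basis $v_0,v_1,v_2$ of $E$. Define $\operatorname{sgn}(\mu v(z))$ to be $1$ if $\mu$ is a square in $L$, and $-1$ otherwise.

This function is well defined and $k^*$-invariant. Since $\tau$ preserves the conic, it is a scalar times the symmetric square of an element of $\mathrm{GL}_2(L)$. So it multiplies $\operatorname{sgn}$ by a constant sign, which is $1$ because $\tau^3=1$.

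**A subspace.** Let
$$B=\{b\in E:\ \omega^2b^\tau-\omega b\in k\}.$$
For $b\in B$ put $\delta=\omega^2b^\tau-\omega b$, $b_i=b^{\tau^i}$, $b'_i=-\bar b_i$ and $a_i=b_i-b'_i$. Then
$$\omega^ib_i=b_0-t_i,\qquad \omega^ib'_{-i}=b'_0-t_i,\qquad (t_0,t_1,t_2)=(0,-\omega^2\delta,\omega\delta).\tag{3.1}$$
Put $\varphi(t)=\prod_i(t-t_i)=t^3-\lambda\delta t^2-\delta^2t$. The following are formal consequences of (3.1):
$$\begin{gathered}
\textstyle\sum\omega^{2i}b_i=0,\qquad \sum a_i=0,\qquad b_0b_1b_2=\varphi(b_0),\qquad b'_0b'_1b'_2=\varphi(b'_0),\\
a_2-a_1=\lambda(b_0+b'_0)+2\delta,\qquad a_0a_1a_2=\varphi(b_0)-\varphi(b'_0),\\
a_1a_2=b_0^2+b_0b'_0+b_0'^2-\lambda\delta(b_0+b'_0)-\delta^2 .
\end{gathered}\tag{3.2}$$

**Lemma 3.1.** *For each $x\in E^*$ with $Q(x)=0$ there is a unique $r\in E$ such that*
$$cr^2\in B,\qquad cr^2+\bar c\bar r^2=x\bar x,\qquad 2cN(r)=N(x)-\bar cN(\bar x).\tag{3.3}$$
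*This $r$ is nonzero. Every nonzero $r$ with $cr^2\in B$ arises from some such $x$.*

*Proof.* The $L$-linear map $b\mapsto\omega^2b^\tau-\omega b$ has kernel $\theta L$. Its image contains $L$, by additive Hilbert 90 when $p=3$. So $\dim_kB=3$.

The kernel of $b\mapsto b+\bar b$ on $B$ is $L^-$. Indeed, if $\bar b=-b$, comparing $\delta$ with $\bar\delta$ gives $b^\tau=b$. By (3.2), the image is therefore the whole trace-zero subspace of $F$.

Choose $b\in B$ with $b+\bar b=x\bar x$. The other choices are $b+d$ with $d\in L^-$, and
$$N(b+d)-N(b)=d^3+\lambda\delta d^2-\delta^2d .$$
This polynomial permutes $L^-$. For $p=3$ it is additive with trivial kernel on $L^-$. For $q\equiv2\pmod3$ it equals $(d-\delta/\lambda)^3+(\delta/\lambda)^3$, and cubing permutes $L^-=\lambda k$.

Put $X=N(x)$ and $R=(X-\bar c\bar X)/(2c)$. Since $c\bar c\neq1$, we have $R\ne0$. Both $N(b)$, by (3.2), and
$$c^3R^2=\tfrac14\big(cX^2+2X\bar X-\bar c\bar X^2\big)$$
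have trace $X\bar X$ from $L$ to $k$. Hence exactly one choice of $b$ has $N(b/c)=R^2$. Then $b/c$ is a square in $E$, and exactly one of its square roots has norm $R$.

Conversely, let $0\ne b=cr^2\in B$. The map $X\mapsto X-\bar c\bar X$ is a bijection of $L$, so $2cN(r)=X-\bar c\bar X$ for some $X\neq0$. The same trace computation gives $X\bar X=N(b+\bar b)$. Now (2.1) supplies $x$. ∎

**Definition.** With $r$ as in (3.3), put
$$f(\langle x\rangle)=\operatorname{sgn}(r),\qquad \mathcal M=\{\langle x\rangle\in\Omega: f(\langle x\rangle)=1\}.$$

By (3.2), $r$ lies in the domain of $\operatorname{sgn}$. Replacing $x$ by $\mu x$ with $\mu\in k^*$, by $\kappa x$ with $\kappa\in K$, or by $x^\tau$ replaces $r$ by $\mu r$, $r$ or $r^\tau$ respectively. So $f$ is well defined and invariant under $K:\langle\tau\rangle\cong C_{q^2-q+1}:C_3$.

Every $r$ on the $L$-line $\{r: r^\tau=\omega r\}$ has $cr^2\in B$, and both signs occur on this line. So $f$ is not constant. By Segre's theorem, part (a) of the Theorem reduces to the following statement.

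**Proposition 3.2.** *The function $f$ has the same sum on every line of $\mathsf Q^-(5,q)$.*

## 4. A criterion for constant line sums

Let $k^a$ be an algebraic closure of $k$. We use $\overline{\mathbb Q}_\ell$-sheaves with $\ell\neq p$, and direct images of complexes are derived. The trace function of a complex $\mathcal K$ on a $k$-variety is written $t_{\mathcal K}$. A *constituent* of a complex is a simple subquotient of one of its perverse cohomology sheaves.

Besides proper base change and the trace formula, we use three facts from [BBD].

* **(P1)** Pullback along a smooth surjective map with geometrically connected fibres is, up to shift, exact on perverse sheaves and preserves simplicity (§§4.2.4–4.2.6).
* **(P2)** A simple perverse sheaf over $k$ becomes, over $k^a$, a direct sum of pairwise non-isomorphic simple perverse sheaves permuted cyclically by Frobenius (5.3.9). In particular, if there is more than one summand, its trace function on $k$-points is zero.
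* **(P3)** Purity is preserved by intermediate extension, smooth pullback and proper direct image. Over $k^a$, a pure complex is a direct sum of shifts of simple perverse sheaves (5.1.14, 5.3.2, 5.3.8, 5.4.5).

By the Klein correspondence, identify $\mathcal Q_{k^a}$ with the variety of lines of $\mathbb P^3$. For a constructible complex $\mathcal G$ on $\mathbb P^3_{k^a}$, let $\mathcal R(\mathcal G)$ be obtained by pulling $\mathcal G$ back to $\{(y,x):y\in x\}\subset \mathbb P^3\times\mathcal Q_{k^a}$ and pushing forward to $\mathcal Q_{k^a}$. A simple perverse sheaf on $\mathcal Q_{k^a}$ is *of Radon type* if a shift of it is a direct summand of some $\mathcal R(\mathcal G)$.

**Lemma 4.1.** *Let $\mathcal K$ be a perverse sheaf on the elliptic quadric $\mathcal Q$ over $k$. Suppose that every constituent of $\mathcal K_{k^a}$ whose isomorphism class is fixed by Frobenius is of Radon type. Then $t_{\mathcal K}$ has the same sum on every line of $\mathsf Q^-(5,q)$.*

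*Proof.* By additivity and (P2), we may assume that $\mathcal K_{k^a}$ is simple and is a summand of some $\mathcal R(\mathcal G)$.

Let $\mathcal F$ be the $k$-variety of lines on $\mathcal Q$. Pull $\mathcal K$ back to the incidence variety in $\mathcal Q\times\mathcal F$ and push it forward to $\mathcal F$. This gives a complex $\mathcal H$ whose trace function lists the line sums of $t_{\mathcal K}$.

Over $k^a$, the variety $\mathcal F$ consists of the incident point–plane pairs $(P,\pi)$ of $\mathbb P^3$. Let $\mathrm{pr}_1,\mathrm{pr}_2$ be its projections to $\mathbb P^3$ and to the dual space. They correspond to the two families of planes on $\mathcal Q_{k^a}$. Because $\mathcal Q$ is elliptic, Frobenius interchanges them.

By base change, $\mathcal H_{k^a}$ is a summand of the direct image on $\mathcal F_{k^a}$ of the pullback of $\mathcal G$, through the coordinate $y$, to
$$Z=\{(P,\pi,x,y): P,y\in x\subset\pi\}.$$
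Forgetting $x$ maps $Z$ onto $\{(P,\pi,y):P,y\in\pi\}$. This map is an isomorphism where $y\ne P$, and a $\mathbb P^1$-bundle where $y=P$. By the projection formula, the direct image on $\mathcal F_{k^a}$ is therefore the middle term of a distinguished triangle with outer terms
$$\mathrm{pr}_2^*\mathcal G'\qquad\text{and}\qquad \mathrm{pr}_1^*\mathcal G[-2],$$
where $\mathcal G'$ is the point–plane Radon transform of $\mathcal G$. By (P1), every constituent of $\mathcal H_{k^a}$ is a pullback along $\mathrm{pr}_1$ or $\mathrm{pr}_2$.

A constituent fixed by Frobenius is thus a pullback along both projections. Its non-lisse locus is a proper closed subset which is a union of fibres of each projection. Any two points of $\mathcal F_{k^a}$ are joined by a chain of such fibres, so this locus is empty. Since $\mathcal F_{k^a}$ is simply connected, the constituent is geometrically constant.

By (P2), every constituent of $\mathcal H$ over $k$ therefore has constant trace function, possibly zero. Hence $t_{\mathcal H}$ is constant. ∎

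## 5. Proof of Proposition 3.2

### 5.1. The function $f$ as a trace function

Regard $E$ and $L^2$ as affine spaces over $k$. Let $\mathcal Q^\circ\subset\mathcal Q$ be the open set on which $N(x)$, $N(x)-\bar cN(\bar x)$ and their conjugates do not vanish. It is defined over $k$ and contains $\Omega$.

Let $Y$ be the $k$-variety of pairs $(x,z)\in E\times L^2$, with $x$ in the cone over $\mathcal Q^\circ$, that satisfy (3.3) for $r=v(z)$. The pairs are taken modulo the free action $(x,z)\mapsto(\mu^2x,\mu z)$ of $\mathbb G_m$.

Over $k^a$, conjugate quantities become independent coordinates. Put
$$x_i=c^{1/6}x^{\tau^i},\qquad x'_i=c^{-1/6}\bar x^{\tau^i},\qquad r_i=c^{1/2}r^{\tau^i},\qquad r'_i=c^{-1/2}\bar r^{\tau^i},$$
so that $b_i=r_i^2$ and $b'_i=r_i'^2$. After linear changes of $z$ and $\bar z$, we obtain coordinates $(m,n)$ and $(m',n')$ with
$$(r_0,\omega r_1,\omega^2r_2)=\big(m^2-n^2,\ \sqrt{-1}\,(m^2+n^2),\ 2mn\big),\tag{5.1}$$
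and with the same formula for $(r'_0,\omega r'_2,\omega^2r'_1)$ in terms of $(m',n')$. Write
$$X=x_0x_1x_2,\qquad X'=x'_0x'_1x'_2,\qquad U=r_0r_1r_2,\qquad U'=r'_0r'_1r'_2.$$

The condition $cr^2\in B$ says that $\omega^2b_1-\omega b_0=\omega^2b'_2-\omega b'_0$. The common value is $\delta$, and (3.1) and (3.2) continue to hold. The equations (3.3) become
$$m^4-2\lambda m^2n^2+n^4=m'^4-2\lambda m'^2n'^2+n'^4,\tag{5.2}$$
$$x_ix'_i=a_i,\qquad X=U+U',\qquad X'=U-U'.\tag{5.3}$$

Since $\lambda^2\ne1$, the binary quartic in (5.2) has distinct roots. So (5.2) is a smooth, hence irreducible, surface in $\mathbb P^3$; it is Schur's quartic. By (3.2), $a_0a_1a_2=U^2-U'^2$. Thus (5.3) makes $Y_{k^a}$ a torsor under a two-dimensional torus over an open subset of this surface. Hence $Y$ is smooth and geometrically irreducible.

For fixed $x$, the solutions of (3.1) with $b_i-b'_i=x_ix'_i$ form an affine line $\{(b_i+d,b'_i+d)\}$. On this line, $b_0b_1b_2=(X+X')^2/4$ is a monic cubic equation in $d$. The remaining coordinates are obtained by extracting square roots. So $Y\to\mathcal Q^\circ$ is finite and surjective.

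Let $\varepsilon$ be the involution of $Y$ that negates $(m',n')$, or equivalently negates $(m,n)$. It is defined over $k$ and has no fixed points. Let $\mathcal N$ be the rank one sheaf on $Y/\varepsilon$ given by the double cover $Y\to Y/\varepsilon$, and let $\Pi:Y/\varepsilon\to\mathcal Q^\circ$ be the projection.

A $k$-point of $Y/\varepsilon$ is a solution $(x,r)$ of (3.3) up to $k^*$. It lifts to $Y(k)$ exactly when $\operatorname{sgn}(r)=1$. By Lemma 3.1, $\Pi$ is bijective on $k$-points. So if $\mathcal K$ is the intermediate extension of $\Pi_*\mathcal N[4]$ to $\mathcal Q$, then
$$t_{\mathcal K}=f.$$
Since $\Pi$ is finite with smooth irreducible source, $\mathcal K$ is the intersection complex of its generic local system.

### 5.2. The Galois groups

Put $M=k^a(Y)$ and $M_0=k^a(\mathcal Q)$. The quaternion group $Q_8$, generated by
$$(m,n)\mapsto(\sqrt{-1}\,m,-\sqrt{-1}\,n)\qquad\text{and}\qquad(m,n)\mapsto(n,-m),$$
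acts on (5.1) by the even sign changes. Hence
$$\Gamma=(Q_8\times Q_8)/\langle(-1,-1)\rangle$$
acts faithfully on $M$ over $M_0$. It is extraspecial of order $32$, with centre $\langle\varepsilon\rangle$. Over an algebraically closed field of characteristic different from $2$, it has a unique irreducible representation $W'$ with $\varepsilon=-1$, and $\dim W'=4$.

The fixed field $M_1=M^\Gamma$ is the function field of the variety of triples $(x,b,b')$, taken up to scaling. By the cubic equation above, $[M_1:M_0]\le3$. Consider the substitution
$$\gamma:\quad b_i\mapsto\omega b_{i+1},\qquad b'_i\mapsto\omega b'_{i-1}.$$
By (3.1) it adds $\omega^2\delta$ to all six coordinates. It also preserves $b_0b_1b_2$ and has order $3$. So $M_1/M_0$ is cyclic of degree $3$, generated by $\gamma$.

Frobenius interchanges $b$ with $\bar b$ and $\omega$ with $\omega^{-1}$, so it conjugates $\gamma$ to $\gamma^{-1}$. It therefore interchanges the two nontrivial characters $\mathcal L,\mathcal L^{-1}$ of $\mathrm{Gal}(M_1/M_0)$.

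As a representation of the absolute Galois group of $M_0$, the generic stalk of $\Pi_*\mathcal N$ is
$$\mathrm{Ind}_{M_1}^{M_0}\,\mathrm{Ind}_{\langle\varepsilon\rangle}^{\Gamma}(\mathrm{sign})=\big(\mathrm{Ind}_{M_1}^{M_0}W'\big)^{\oplus4}.\tag{5.4}$$

### 5.3. A point on an elliptic curve

On $\mathbb A^3\subset\mathbb P^3$, with coordinates $y=(y_0,y_1,y_2)$, put $s=y_0y_1y_2$ and consider the family
$$\mathcal E:\quad \eta^2=\xi^3+\xi^2+\lambda s\,\xi-s^2.$$
The cubic on the right has discriminant $s^2(1-3\lambda s)^2$.

We take the Klein correspondence in which $(x_i,x'_i)$ is the line with direction $(x_i)$ and moment $(x'_i)=y\times(x_i)$. The generic line is then parametrised by
$$y_i=x_iu_i/X,\qquad (u_0,u_1,u_2)=(u,\ u-a_2,\ u+a_1),$$
and on it $s=u_0u_1u_2/X^2$.

**Lemma 5.1.** *The curve $\mathcal E$ has a point $P\neq O$ over the function field $M(u)$ of the generic line such that $\varepsilon(P)=-P$.*

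*Proof.* Let $h(t)$ be the polynomial of degree at most $2$ with $h(t_i)=\omega^ir_ir'_{-i}$. We have $\varphi'(t_i)=-\omega^{2i}\delta^2$. By Lagrange interpolation and (5.1), the coefficient of $t^2$ in $h$ is
$$-\delta^{-2}\sum_i\omega^{2i}r_ir'_{-i}=w^{-2},\qquad\text{where}\quad w=\frac{\delta}{\sqrt2\,(mn'-m'n)} .$$

Give $x,r,r'$ degree $1$. Then $w$ has degree $1$, and $\delta,a_i,b_i,b_i',t,u$ have degree $2$. From now on, divide each quantity of degree $j$ by $w^j$, so that the coordinates become elements of $M$. Since $\varepsilon(w)=-w$, the involution $\varepsilon$ now negates $X$ and fixes all the quantities of even degree used below. Also $h$ is now monic, say $h(t)=t^2+\alpha t+\beta$.

Define
$$\sigma=\lambda(\alpha+1)-2\delta,\qquad \rho=-\lambda\sigma-2,\qquad H=-\varphi(\alpha+\lambda\delta+1),\qquad G=H+\tfrac12\rho^2.$$
We claim that
$$a_1-a_2=\lambda H+\rho\sigma,\qquad a_1a_2=G\big(H-\tfrac12\sigma^2\big),\qquad X^2=-G^2H.\tag{5.5}$$

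By (3.1),
$$h(t)^2\equiv(t-b_0)(t-b'_0)\pmod{\varphi(t)}.\tag{5.6}$$
Comparing coefficients expresses $\beta$, $b_0+b'_0$ and $b_0b'_0$ as polynomials in $\alpha,\delta$ over $\mathbb Z[\frac12,\omega]$. These polynomials do not depend on $p$. Moreover,
$$X^2=(U+U')^2=\varphi(b_0)+\varphi(b'_0)+2h(t_0)h(t_1)h(t_2).$$
Together with (3.2), this turns (5.5) into three identities in $\mathbb Z[\frac12,\omega][\alpha,\delta]$. It suffices to check them over $\mathbb C$.

There, put
$$D=\delta/\lambda,\qquad \Delta=D^3,\qquad A=b_0+D,\qquad A'=b'_0+D.$$
Then $\varphi(t-D)=t^3-\Delta$. Write $h(t-D)=t^2+\mu t+\nu$, so that $\mu=\alpha-2D$. The congruence (5.6) says
$$\nu=\tfrac12(1-\mu^2),\qquad A+A'=\mu^3-\mu-\Delta,\qquad AA'=\nu^2+2\mu\Delta .$$
The definitions become
$$\sigma=\lambda(\mu+1),\qquad\rho=3\mu+1,\qquad H=\Delta-(\mu+1)^3,\qquad G=\Delta-\mu^3+\tfrac12(3\mu^2-1).$$
Hence
$$\begin{aligned}
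a_1-a_2&=-\lambda(A+A')=\lambda(\Delta-\mu^3+\mu)=\lambda H+\rho\sigma,\\[2pt]
a_1a_2&=(A+A')^2-AA'=(\Delta-\mu^3)^2-\tfrac14(3\mu^2-1)^2=G\big(H-\tfrac12\sigma^2\big),\\[2pt]
X^2&=A^3+A'^3-2\Delta+2(\nu^3+\mu^3\Delta+\Delta^2-3\mu\nu\Delta)\\
&=-\Delta^3+(3\mu^3+3\mu+2)\Delta^2-\big(3\mu^6-\tfrac34\mu^4-5\mu^3-\tfrac32\mu^2+3\mu+\tfrac54\big)\Delta\\
&\qquad+\tfrac14(\mu-1)^4(\mu+1)^3(2\mu+1)^2\\
&=-G^2H .
\end{aligned}$$
This proves (5.5). In particular $GH\neq0$.

Put $\zeta=u/G$ and
$$\xi=\frac{u_1u_2}{GH},\qquad \eta=\frac{G\,\xi\,(\rho\zeta+\sigma)}{\sqrt{-2}\,X}.$$
By (5.5),
$$\xi=\zeta^2+\lambda\zeta-1+\frac{(\rho\zeta+\sigma)^2}{2H},\qquad \xi\zeta=-s,\qquad \eta^2=\xi^2\,\frac{(\rho\zeta+\sigma)^2}{2H}.$$
Therefore
$$\eta^2=\xi^2(\xi+1-\lambda\zeta-\zeta^2)=\xi^3+\xi^2+\lambda s\xi-s^2.$$
So $P=(\xi,\eta)$ lies on $\mathcal E$. Finally, $\varepsilon$ fixes $\xi$ and negates $\eta$. ∎

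**Lemma 5.2.** *The representation $W'$ extends to a representation $W$ of the absolute Galois group of $M_0$ with finite image and rational character, such that $\mathrm{IC}(W)$ is of Radon type.*

*Proof.* Let $M^s$ be a separable closure of $M$. Over $M^s(u)$, the curve $\mathcal E$ defines a rational elliptic surface, since $s$ is cubic in $u$. The three zeros of $s$ give fibres of type $I_2$. By the Shioda–Tate formula [SS], the group $\mathcal E(M^s(u))$ is finitely generated of rank at most $8-3=5$.

This group has no element of order $2$. Suppose that $(\xi,0)$ were one. Then $\zeta=-s/\xi$ would satisfy
$$-s=\zeta(\zeta+\omega)(\zeta-\omega^2).$$
So $\zeta$ would be a polynomial of degree $1$ in $u$. Comparing the zeros of both sides, $a_1/a_2$ would lie in $k^a$, which is false.

Next, $P$ is not torsion. Otherwise some multiple of $P$ has odd prime order $l$. The $(-1)$-eigenspace of $\varepsilon$ in $\mathcal E(M(u))[l]$ is then a representation of $\Gamma$ over $\mathbb F_l$ of dimension $1$ or $2$. But its dimension must be divisible by $4$.

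Let $V=\mathcal E(M^s(u))\otimes\mathbb Q$, and let $W\subset V$ be the span of the $\Gamma$-orbit of $P$. It is nonzero, $\varepsilon$ acts on it as $-1$, and $\dim V\le5$. So $\dim W=4$ and $W$ affords $W'$.

Under the normal subgroup $\mathrm{Gal}(M^s/M_1)$, the space $W$ is the only irreducible submodule of $V$ of dimension $4$. Hence $W$ is stable under $\mathrm{Gal}(M^s/M_0)$, and it is the required extension.

Let $\mathcal G$ be the intermediate extension to $\mathbb P^3$ of the shifted Tate module sheaf $V_\ell\mathcal E[3]$ from the open set $s(1-3\lambda s)\ne0$. It is defined over a finite field and is pure. The generic stalk of one of the cohomology sheaves of $\mathcal R(\mathcal G)$ is
$$H^1(\mathbb P^1_{M^s},\,j_*V_\ell\mathcal E).$$
Here $\mathbb P^1$ is the generic line, $j$ is the inclusion of the locus of smooth fibres, and $j_*$ is underived.

The Kummer map, or equivalently the cycle class map of the elliptic surface, embeds $V\otimes\overline{\mathbb Q}_\ell$ Galois-equivariantly in this space. So $W$ occurs in the generic stalk of $\mathcal R(\mathcal G)$. By (P3), a shift of $\mathrm{IC}(W)$ is a direct summand of $\mathcal R(\mathcal G)$. ∎

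### 5.4. Conclusion

By (5.4) and Lemma 5.2, the constituents of $\mathcal K_{k^a}$ are the intersection complexes of
$$W,\qquad W\otimes\mathcal L,\qquad W\otimes\mathcal L^{-1}.$$
These three representations are pairwise non-isomorphic, because $W'$ is irreducible. The last two have complex conjugate characters, so only $W$ has a rational character.

Frobenius permutes the three and preserves their sets of character values, so it fixes $W$. By §5.2, it interchanges the other two. Thus Lemma 4.1 applies to $\mathcal K$. Since $t_{\mathcal K}=f$, this proves Proposition 3.2 and part (a) of the Theorem. ∎

## 6. The case $q\equiv1\pmod3$

We keep only the notation of Section 2, and assume $q\equiv1\pmod3$. Let $f:\Omega\to\{\pm1\}$ be a hemisystem of Singer type. By Lemma 2.1 we may assume that $f$ is $K$-invariant.

### 6.1. Fourier decomposition

Let $T=\{t\in E^*:t\bar t\in k\}/k^*$, a cyclic group of order $q^3+1$. Then $E^*/k^*=(F^*/k^*)\times T$ and $\Omega=\mathcal C\times T$, where
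$$\mathcal C=\{r\in F^*/k^*:\mathrm{Tr}_{F/k}(r^2)=0\}.$$
Squaring maps $\mathcal C$ bijectively onto the $q+1$ trace-zero points of $F^*/k^*$. Since $3\nmid q+1$, the norm $N$ induces an isomorphism $T/K\cong L^*/k^*$. So we can write
$$f(rt)=\sum_\chi \hat f_\chi(r)\,\chi(Nt),$$
where $\chi$ runs over the characters of $L^*/k^*$. The trivial character does not occur, because each $T$-orbit is a disjoint union of lines $xL$.

Let $A$ be the adjacency matrix of the collinearity graph of $\mathsf Q^-(5,q)$ plus the identity. On functions with sum zero, its eigenvalues are $q$ and $-q^2$. Summing $f$ over the $q^2+1$ lines through a point gives $Af=-q^2f$.

For $\chi\ne1$, the operator $A$ acts on functions of the form $u(r)\chi(Nt)$ through the Hermitian matrix $S_\chi$ with entries
$$S_\chi(r,r')=\sum_{t\in T,\ \mathrm{Tr}_{E/k}(rr't)=0}\chi(Nt).$$
Hence
$$P_\chi=\frac{qI-S_\chi}{q(q+1)}$$
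is an orthogonal projection, and $\hat f_\chi$ lies in its image.

**Lemma 6.1.** *For $\chi\neq1$, the projection $P_\chi$ has rank one. If $r\in\mathcal C$, and $\zeta\in F\setminus k$ satisfies $\mathrm{Tr}_{F/k}(r^2\zeta)=0$, then*
$$q(q+1)P_\chi(r,r)=2q-\sum_{\gamma\in L}\chi\big(N(\gamma-\zeta)\big).\tag{6.1}$$

*Proof.* Consider the condition $\mathrm{Tr}_{E/k}(r^2t)=0$. The elements $t\in L^*/k^*$ satisfy it for every $r$, and their total contribution to $S_\chi(r,r)$ is zero.

Each of the other $q^3-q$ elements $t\in T$ has $t+\bar t\notin k$, so it satisfies the condition for exactly one $r\in\mathcal C$. Hence $\operatorname{tr}S_\chi=0$ and $\operatorname{tr}P_\chi=1$.

For $\gamma\in L\setminus k$ put
$$t_\gamma=(\bar\gamma-\zeta)(\gamma-\zeta^\tau)(\gamma-\zeta^{\tau^2})=N(\gamma-\zeta)\,\frac{\bar\gamma-\zeta}{\gamma-\zeta}.$$
Then $t_\gamma\in T$ and $\chi(Nt_\gamma)=\chi(N(\gamma-\zeta))$. Also
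$$\mathrm{Tr}_{E/L}(r^2t_\gamma)=(\bar\gamma-\gamma)\,\mathrm{Tr}_{F/k}\big(r^2\zeta^\tau\zeta^{\tau^2}\big),$$
so $\mathrm{Tr}_{E/k}(r^2t_\gamma)=0$.

Since $\zeta$ has degree $3$ over $L$, the elements $t_\gamma$ lie outside $L$ and are distinct modulo $L^*$. This gives $q^2-q$ solutions for each of the $q+1$ points $r$. By the count above, these are all the solutions outside $L^*/k^*$. So
$$S_\chi(r,r)=\sum_{\gamma\in L}\chi(N(\gamma-\zeta))-q,$$
which is (6.1). ∎

Let $\mathcal X=\{\chi:\hat f_\chi\ne0\}$. Since $f$ is rational valued, membership in $\mathcal X$ depends only on the order of $\chi$. Let $\rho$ be a cubic character of $L^*$, and let $J$ denote the Jacobi sum over $L$.

**Lemma 6.2.** *If $\chi\in\mathcal X$, then $J(\rho,\chi)=J(\bar\rho,\chi)=-q$. There is a point $r_1\in\mathcal C$ with $P_\chi(r_1,r_1)=1/(q+1)$ for all $\chi\in\mathcal X$.*

*Proof.* Choose $\theta\in F$ such that $d=\theta^3$ is a non-cube in $k$. For $j=1,2$, let $r_j\in\mathcal C$ satisfy $r_j^2=\theta^j$ modulo $k^*$. In (6.1) we may take $\zeta=\theta^j$, and
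$$\sum_{\gamma\in L}\chi(\gamma^3-d^j)=\rho(d)^jJ(\rho,\chi)+\bar\rho(d)^jJ(\bar\rho,\chi).\tag{6.2}$$
We have $\rho(d)\neq1$, and both Jacobi sums have absolute value $q$. So for every $\chi\ne1$,
$$P_\chi(r_1,r_1)+P_\chi(r_2,r_2)=\frac{4q+J(\rho,\chi)+J(\bar\rho,\chi)}{q(q+1)}\ge\frac2{q+1},$$
with equality only if both Jacobi sums equal $-q$.

Since $f^2=1$, Parseval's identity gives $\sum_\chi|\hat f_\chi(r)|^2=1$ for each $r$. Hence $\sum_\chi\|\hat f_\chi\|^2=q+1$. Since $P_\chi$ has rank one,
$$|\hat f_\chi(r)|^2=\|\hat f_\chi\|^2P_\chi(r,r).\tag{6.3}$$
Therefore
$$2=\sum_\chi\|\hat f_\chi\|^2\big(P_\chi(r_1,r_1)+P_\chi(r_2,r_2)\big)\ge2,$$
and equality must hold for every $\chi\in\mathcal X$. The last assertion follows from (6.1) and (6.2). ∎

We use Stickelberger's theorem [BEW, Ch. 11]. Fix a $p$-adic valuation with $v(p)=1$, and let $\mathfrak t$ be the corresponding Teichmüller character of $L$. The Gauss sum of $\mathfrak t^{-\alpha(q^2-1)}$ has valuation $\sum_{i=0}^{2e-1}\{p^i\alpha\}$, where braces denote the fractional part.

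By Lemma 6.2, if $\mathcal X$ contains the characters of order $m$, then
$$\sum_{i=0}^{2e-1}\left(\Big\{\frac{p^ij}m\Big\}+\Big\{\frac{\pm p^i}3\Big\}-\Big\{p^i\Big(\frac jm\pm\frac13\Big)\Big\}\right)=e\qquad\text{whenever }\gcd(j,m)=1.\tag{6.4}$$
Here $m>1$, $3\nmid m$ and $p^e\equiv-1\pmod m$.

Let $g$ generate $T$, let $\chi_2$ be the quadratic character of $L$, and put
$$\Phi_r(Z)=\sum_{i=0}^{q}(-1)^if(rg^i)Z^i\in\mathbb Z[Z].$$
Then $\Phi_r(1)=(q+1)\hat f_{\chi_2}(r)$. Since $\sum_{i=0}^qf(rg^i)=0$, this number is twice a sum of $(q+1)/2$ signs. Consequently,
$$\text{if }q\equiv1\!\!\pmod4,\text{ then }\Phi_r(1)\equiv2\!\!\pmod4\text{ for all } r,\text{ and }\chi_2\in\mathcal X.\tag{6.5}$$

### 6.2. The case $p\equiv1\pmod3$

Take the upper sign in (6.4). The $i$th summand is $1$ if $\{p^ij/m\}>2/3$, and $0$ otherwise. For the indices $i$ and $i+e$, the fractional parts $\{p^ij/m\}$ add up to $1$, so the two summands contribute at most $1$ together. Thus (6.4) forces that no integer coprime to $m$ lies in $(m/3,2m/3)$.

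Such an integer exists in each of the following cases:

* $1$, if $m=2$;
* $(m-1)/2$, if $m\ge5$ is odd;
* $m/2-1$, if $4\mid m$ and $m\ge8$;
* $m/2-2$, if $m\equiv2\pmod4$ and $m\ge14$.

So every character in $\mathcal X$ has order $4$ or $10$. By (6.5), $q\equiv3\pmod4$. This proves (b) when $p\equiv1\pmod3$.

Now let $q\equiv7\pmod{12}$, which forces $p\equiv1\pmod3$. Write $f=f_4+f_{10}$ according to the orders of the characters. Translation by $g^{10}$ negates $f_4$ and fixes $f_{10}$. Since $f^2=1$, we get $f_4f_{10}=0$.

Suppose that $f_4(x)=0$ for some $x$. Translation by $g^4$ fixes $f_4$, so the five numbers $f_{10}(g^{4i}x)$, $0\le i\le4$, are all $\pm1$. But their sum is zero, a contradiction. Hence $f_{10}=0$ and $f=f_4$.

By Lemma 6.1, the component of $f$ at a fixed character of order $4$ lies in a one-dimensional space independent of $f$. The other component is its complex conjugate. Fix $x_0\in\Omega$. The pair $(f(x_0),f(gx_0))$ determines the value of the first component at $x_0$, and this value is nonzero. So the pair determines $f$.

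Since $f(g^2x)=-f(x)$, the translates of $f$ by $1,g,g^2,g^3$ realise all four sign pairs. Thus any two $K$-invariant hemisystems are translates of one another. The hemisystem of [BLMX] is $K$-invariant, so (c) follows.

### 6.3. The case $p\equiv2\pmod3$

Here $p\ge5$ and $e$ is even, so $q\equiv1\pmod{12}$ and $n=(q+1)/2$ is odd. Put $\Phi=\Phi_{r_1}$. By (6.5), $\Phi(1)$ is even and
$$0<|\Phi(1)|\le2n.\tag{6.6}$$
We show that $\Phi(1)$ is divisible by an integer larger than $2n$.

**Step 1: $\sqrt q$ divides $\Phi(1)$.** By (6.1), (6.3) and Lemma 6.2, for every $r\in\mathcal C$,
$$q\,\Phi_r(1)^2=\Phi(1)^2\Big(2q-\sum_{\gamma\in L}\chi_2(N(\gamma-\zeta))\Big),$$
where $\zeta$ is as in Lemma 6.1. The sum over $\gamma$ is minus the trace of Frobenius over $L$ of the elliptic curve
$$y^2=(\gamma-\zeta)(\gamma-\zeta^\tau)(\gamma-\zeta^{\tau^2}).$$
This trace is prime to $p$ if the curve is ordinary, so it suffices to find one $r$ giving an ordinary curve.

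If two elements $\zeta$ have the same Legendre parameter $(\zeta^\tau-\zeta)/(\zeta^{\tau^2}-\zeta)$, their triples of conjugates differ by an affine map. This map commutes with $\tau$, so it is defined over $k$. Hence the parameter determines the space $k+k\zeta$, and therefore $r$.

So $q+1$ distinct parameters occur. At most $(p-1)/2$ Legendre parameters are supersingular [Si, Theorem V.4.1]. This proves Step 1.

**Step 2: if $l^b>1$ is an odd prime power and $\mathcal X$ contains the characters of order $m=2l^b$, then $l^b$ divides $2^e+1$.** We use the Bernoulli number method from the theory of pure Gauss sums (compare [Ao]).

In (6.4), each of the first two terms sums to $e$. Hence
$$\sum_{i=0}^{2e-1}\Big\{\frac{p^ia}{3m}\Big\}=e\qquad\text{for all }a\in(\mathbb Z/3m)^*.\tag{6.7}$$

Let $\xi$ be a character modulo $l^b$ with $\xi(p)=-1$. Such characters exist, because $p$ has even order modulo $l^b$. We have $\xi(-1)=\xi(p)^e=1$. So $\psi=\xi\cdot\left(\frac{\cdot}{3}\right)$ is odd, satisfies $\psi(p)=1$, and has conductor divisible by $3l$.

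Multiply (6.7) by $\psi(a)$ and sum over $a$. This gives
$$0=\sum_{a\in(\mathbb Z/3m)^*}\psi(a)\Big\{\frac a{3m}\Big\}=(1-\psi(2))\,B_{1,\psi},$$
where $B_{1,\psi}$ is the generalised Bernoulli number of the associated primitive character. It is nonzero because $\psi$ is odd [Wa, Ch. 4]. So $\psi(2)=1$, that is, $\xi(2)=-1$.

This holds for every $\xi$ with $\xi(p)=-1$. Taking quotients of such characters, every character trivial on $p$ is trivial on $2$. Thus $2\equiv p^j\pmod{l^b}$ for some $j$, and $j$ is odd. Therefore $2^e\equiv-1\pmod{l^b}$.

**Step 3: the contradiction.** We use cyclotomic divisibility, as in [CM]. Put $n_0=\gcd(n,2^e+1)$, and let $l^b$ be a prime power dividing $n$ but not $n_0$. By Step 2, $\Phi$ vanishes at the primitive $l^b$th roots of unity. So $\Phi$ is divisible in $\mathbb Z[Z]$ by the $l^b$th cyclotomic polynomial, whose value at $1$ is $l$. Taking all such $l^b$ shows that $n/n_0$ divides $\Phi(1)$.

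The integers $2$, $\sqrt q$ and $n/n_0$ are pairwise coprime, and each divides $\Phi(1)$. So (6.6) gives $n_0\ge\sqrt q$. On the other hand,
$$n_0\le2^e+1\le5^{e/2}\le\sqrt q .$$
Hence $n_0=\sqrt q$, which is impossible because $n_0$ divides $q+1$. This completes the proof of (b), and of the Theorem. ∎

## References

[Ao] N. Aoki, On pure Gauss sums, *Comment. Math. Univ. St. Pauli* 61 (2012).

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BEW] B. C. Berndt, R. J. Evans, K. S. Williams, *Gauss and Jacobi Sums*, Wiley, 1998.

[BGR1] J. Bamberg, M. Giudici, G. F. Royle, Every flock generalized quadrangle has a hemisystem, *Bull. Lond. Math. Soc.* 42 (2010), 795–810.

[BGR2] J. Bamberg, M. Giudici, G. F. Royle, Hemisystems of small flock generalized quadrangles, *Des. Codes Cryptogr.* 67 (2013), 137–157; arXiv:1012.3819.

[BLMX] J. Bamberg, M. Lee, K. Momihara, Q. Xiang, A new infinite family of hemisystems of the Hermitian surface, *Combinatorica* 38 (2018), 43–66; arXiv:1512.00962.

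[Br] J.-L. Brylinski, Transformations canoniques, dualité projective, théorie de Lefschetz, transformations de Fourier et sommes trigonométriques, *Astérisque* 140–141 (1986).

[CM] E. M. Coven, A. Meyerowitz, Tiling the integers with translates of one finite set, *J. Algebra* 212 (1999), 161–174.

[CPa] A. Cossidente, F. Pavese, Intriguing sets of quadrics in $\mathrm{PG}(5,q)$, *Adv. Geom.* 17 (2017).

[CPe] A. Cossidente, T. Penttila, Hemisystems on the Hermitian surface, *J. London Math. Soc.* (2) 72 (2005), 731–741.

[FMX] T. Feng, K. Momihara, Q. Xiang, Cameron–Liebler line classes with parameter $x=\frac{q^2-1}{2}$, *J. Combin. Theory Ser. A* 133 (2015), 307–338.

[KNS] G. Korchmáros, G. P. Nagy, P. Speziali, Hemisystems of the Hermitian surface, *J. Combin. Theory Ser. A* 165 (2019); arXiv:1710.06335.

[PS] V. Pallozzi Lavorante, V. Smaldore, New hemisystems of the Hermitian surface, arXiv:2105.09656.

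[Se] B. Segre, Forme e geometrie hermitiane, con particolare riguardo al caso finito, *Ann. Mat. Pura Appl.* (4) 70 (1965), 1–201.

[Si] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Springer, 2009.

[SS] M. Schütt, T. Shioda, *Mordell–Weil Lattices*, Springer, 2019.

[Wa] L. C. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.
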